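\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rand}{\textnormal{\textsc{Rand}}}
\newcommand{\OSQ}{\textnormal{\textsc{OSQ}}}
\newcommand{\RP}{\textnormal{\textsc{RP}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cF}{\mathcal F}

\title{Randomized Online Fair Division:\\A Short Proof of Constant High-Probability PROP1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods that arrive online and must be divided among
\(n\) agents with additive valuations. Chen and Long proved that, against a
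non-adaptive adversary, a randomized algorithm can be exactly envy-free ex ante
while achieving a \(\frac{3-\sqrt5}{2}-o(1)\) approximation to proportionality
up to one good (PROP1) with high probability. Their theorem gives an explicit
factor for every failure probability. We give a short proof of a stronger
guarantee, with constant \(\frac12-o(1)\). Each agent in turn deals the goods
offered to her into small piles and keeps random piles. The remaining value per
remaining share is then a martingale, and an ordinary Chernoff calculation
replaces the analysis of dependent decisions. We also give a one-page proof of
the theorem for the original algorithm, with the original parameters.
\end{abstract}

\section{Introduction}

In online fair division \cite{AleksandrovEtAl}, goods appear one at a time,
and each must be given away for good before the next is seen. We consider
\(n\) agents with nonnegative additive valuations and an algorithm that knows
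only \(n\) at the start. The algorithm may randomize, and the adversary fixes
the input beforehand.

Fairness in expectation is easy in this model: it suffices that each good
have a uniformly distributed recipient. Fairness of the realized allocation is
harder. Let \(\rho\) be the factor by which that allocation approximates
proportionality up to one good (PROP1). The rule \(\Rand\), which draws
recipients independently and uniformly, guarantees only
\(\rho=\Theta(1/\log(n/\delta))\) at failure probability \(\delta\le1/2\)
\cite{ChooEtAl}. Chen and Long obtained a constant factor with their Ordered
Scale Quota algorithm \(\OSQ(k)\), which we recall in Section~\ref{sec:osq}.

\begin{theorem}[{Chen and Long \cite[Theorem~3.5]{ChenLong}}]\label{thm:cl}
Put
\[
 q=\frac{3+\sqrt5}{2},\quad k_n=\max\{2,\lceil(\log n)^2\rceil\},\quad
 s_n=(\log n)^{-1/2},\quad
 \eta_n=\frac{n}{n+k_n-1}\cdot\frac{1-e^{-s_n}}{s_n}.
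\]
If \(n\) is sufficiently large, then on every input and for every
\(\delta\in(0,1)\), the output of \(\OSQ(k_n)\) satisfies
\begin{equation}\label{eq:cl}
 \Prb\left(\rho\ge\frac{\eta_n}{q+\log(n/\delta)/(\log n)^{3/2}}\right)\ge1-\delta.
\end{equation}
\end{theorem}

The theorem shows that \eqref{eq:cl} is attainable by an online algorithm with
uniform marginals that does not know \(\delta\). It also shows that \(\OSQ\) in
particular attains it. We give short, self-contained proofs of both assertions.

\subsection{Our Contributions}

\paragraph{A short proof with a larger constant.}
We describe the \emph{Random Pile} algorithm (\(\RP\)). It has uniform
marginals and, with \(r=\lfloor n^{1/6}\rfloor\ge3\), it satisfies
\[
 \Prb\left(\rho\ge\frac{r-2}{2r+2+\log(n/\delta)}\right)\ge1-\delta
 \qquad\text{(Theorem~\ref{thm:main})}.
\]
For large \(n\), this implies \eqref{eq:cl} for all \(\delta\) at once. It also
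raises the asymptotic constant from \(1/q\approx0.382\) to \(1/2\). Chen and
Long asked whether their constant could be increased.

The main work in \cite{ChenLong} is to show that enough value reaches each
agent. That argument uses random activations, a product inequality checked at
the vertices of a cube, and a backward induction over fresh copies of the
algorithm. The analysis of \(\RP\) uses none of them. We hold back about
\(n^{5/6}\) spare shares instead of \((\log n)^2\). One agent then has so little
effect on the others that it suffices to view what she takes as a sum of
independent bounded terms and to apply \(e^x\le1+x+x^2\).

\paragraph{The original algorithm.}
Theorem~\ref{thm:osq} proves Theorem~\ref{thm:cl} exactly as stated, in fact
for every \(n\ge2\). The proof tracks the goods an agent keeps instead of those
she passes on. The dependence within a group is then handled by
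\(1+\sum y\le\prod(1+y)\), and the induction becomes a one-line
supermartingale computation.

\paragraph{Paper organization.}
Section~\ref{sec:model} fixes notation and records two elementary facts.
Section~\ref{sec:rp} analyzes \(\RP\). Section~\ref{sec:osq} treats \(\OSQ\)
and can be read without Section~\ref{sec:rp}.

\subsection{Related Work}

\paragraph{Online PROP1.}
PROP1 is due to Conitzer et al.~\cite{ConitzerEtAl}. Choo et
al.~\cite{ChooEtAl} determined the performance of \(\Rand\). Against an adaptive
adversary, Neoh and Teh~\cite{NeohTeh} and Du and Sun~\cite{DuSun} showed that
no positive deterministic factor can depend on \(n\) alone. Against a
non-adaptive adversary, Cohen et al.~\cite{CohenEtAl} obtain
\(\Omega(1/\log\log(n/\delta))\) with an algorithm that is not ex-ante
proportional. Their bound is better than ours for extremely small \(\delta\),
but it is not constant for fixed \(\delta\). We know of no other proof of
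Theorem~\ref{thm:cl}.

\paragraph{Origins of the techniques.}
Our framework comes from Chen and Long~\cite{ChenLong}. We take from them the
fixed agent order, the acceptance rates \(1/(n+k-j)\), the uniform fallback,
and the value scales. We also follow their plan of pairing a deterministic
certificate with a moment bound, and both facts in Section~\ref{sec:tools} are
extracted from their proof. The product in Section~\ref{sec:osq} is a forward
form of their recursion; product moments of this kind are a standard tool for
negatively correlated variables \cite{PanconesiSrinivasan}.

Placing each good on the lowest pile is Graham's list scheduling rule
\cite{Graham}. Dividing what remains by the number of remaining shares is the
martingale device of Serfling~\cite{Serfling} for sampling without replacement,
and we estimate its exponential moment in the usual way (see
\cite{Freedman}). What we add is the use of capped random piles and the
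resulting analysis.

\section{Model and Fairness Guarantees}\label{sec:model}

\subsection{Model and realized fairness score}

The agents are \([n]=\{1,\ldots,n\}\), with \(n\ge2\). The input is a fixed
finite sequence of goods, whose set we denote by \(M\). When a good \(g\)
arrives, its values \(v_i(g)\ge0\) are revealed and it must be assigned.
Values of sets are additive. For the final allocation \((A_1,\ldots,A_n)\), write
\[
 V_i=v_i(M),\qquad \nu_i=\max_{g\in M}v_i(g),\qquad
 U_i=v_i(A_i),\qquad b_i=\max_{g\notin A_i}v_i(g),
\]
where an empty maximum is zero. The \emph{realized PROP1 score} \(\rho\) is the
largest \(\alpha\in[0,1]\) such that \(U_i+b_i\ge\alpha V_i/n\) for all \(i\).

An algorithm has \emph{uniform marginals} if each good goes to each agent with
probability \(1/n\). In that case \(\E[v_i(A_j)]=V_i/n\) for all \(i,j\), so the
algorithm is envy-free and proportional ex ante. Logarithms are natural.

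\subsection{Two elementary facts}\label{sec:tools}

For \(x>1\) and \(b\ge0\), summing from the largest admissible integer \(d\)
downwards gives
\begin{equation}\label{eq:geom}
 \sum_{d\in\mathbb Z:\ x^d\le b}\min\{b,x^{d+1}\}
 \le b+\Bigl(b+\frac bx+\frac b{x^2}+\cdots\Bigr)
 =\Bigl(2+\frac1{x-1}\Bigr)b.
\end{equation}
The second fact turns one moment bound into a guarantee at every confidence
level.

\begin{lemma}[From moments to PROP1]\label{lem:markov}
Let \(\beta\ge\gamma>0\), and suppose that every agent with \(V_i>0\) satisfies
\[
 \E\bigl[e^{-\beta(U_i+b_i)/\nu_i}\bigr]\le e^{-\gamma V_i/(n\nu_i)}.
\]
Then \(\Prb\bigl(\rho\ge\frac{\gamma}{\beta+\log(n/\delta)}\bigr)\ge1-\delta\)
for every \(\delta\in(0,1)\).
\end{lemma}

\begin{proof}
Put \(L=\log(n/\delta)\) and \(\alpha=\gamma/(\beta+L)<1\). For an agent with
\(V_i>0\), let \(W=(U_i+b_i)/\nu_i\) and \(t=V_i/(n\nu_i)\). Her best good lies
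inside or outside \(A_i\), so \(W\ge1\). Thus \(W<\alpha t\) is impossible
unless \(\alpha t>1\), and in that case Markov's inequality gives
\[
 \Prb(W<\alpha t)\le e^{\beta\alpha t-\gamma t}=e^{-L\alpha t}\le\delta/n.
\]
Take a union bound over the agents.
\end{proof}

\section{A Short Proof of the PROP1 Guarantee}\label{sec:rp}

\subsection{The Random Pile Algorithm}

\paragraph{High-level idea.}
Suppose an agent deals goods into \(m\) piles, always adding to the pile she
values least. Every pile is then worth a \(1/m\) share to her, up to one good.
She can therefore choose her pile at random in advance and pass on everything
else, so that each good is taken with probability \(1/m\). To protect later
agents, we keep the piles small by starting afresh from time to time. A fresh
start costs the dealer little when the goods have comparable values, so she
deals each value scale separately.

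\paragraph{Formal description.}
Assume \(n\ge3^6\), and set
\[
 r=\lfloor n^{1/6}\rfloor,\qquad k=\lceil n/r\rceil,\qquad m_j=n+k-j.
\]
For agent \(j\), a good has \emph{scale} \(d\in\mathbb Z\) if
\(r^d\le v_j(g)<r^{d+1}\). Goods of value zero form one further scale.

A \emph{tray} of agent \(j\) consists of \(m_j\) initially empty piles. One of
them is \emph{marked}, uniformly and independently of all other choices. The
\emph{lowest} pile is the one of least \(v_j\)-value, with ties broken by index.
Piles are only records, so a good may appear in trays of several agents.

\begin{algorithm}[H]
\caption{Random Pile (\(\RP\)): processing an arriving good \(g\)}
\begin{algorithmic}[1]
\For{\(j=1,\ldots,n\)} \Comment{\(g\) is \emph{offered} to \(j\)}
  \State Let \(T\) be \(j\)'s open tray for the scale of \(g\), opening a new one if there is none.
  \State Record \(g\) on top of the lowest pile \(P\) of \(T\).
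  \State If the pile that is now lowest in \(T\) holds \(r\) goods, close \(T\).
  \State If \(P\) is marked, assign \(g\) to \(j\) and stop. \Comment{\(j\) \emph{keeps} \(g\)}
\EndFor
\State Assign \(g\) to an independent uniformly random agent.
\end{algorithmic}
\end{algorithm}

By the closing rule, no pile ever holds more than \(r\) goods. Let \(R_j\) be
the set of goods offered to \(j\) during the whole run, so \(R_1=M\). Let
\(\cF_j\) be generated by the marks of agents \(1,\ldots,j-1\). Then \(\cF_j\)
determines \(R_j\). It also determines all piles of agent \(j\), because dealing
ignores the marks. Given \(\cF_j\), agent \(j\) therefore keeps one uniform pile
from each of a fixed list of trays, independently across trays.

\begin{proposition}[Uniform marginals]\label{prop:marginals}
\(\RP\) gives each good to each agent with probability \(1/n\).
\end{proposition}

\begin{proof}
A good offered to \(j\) is kept with probability \(1/m_j\) and passed on with
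probability \(m_{j+1}/m_j\). Hence it is offered to \(j\) with probability
\(m_j/m_1\) and kept by \(j\) with probability \(1/m_1\). This does not depend on
\(j\), and the last line of the algorithm also treats all agents alike.
\end{proof}

\subsection{The Main PROP1 Guarantee}

Fix an agent \(i\) with \(V_i>0\). All values below are her values. We follow
the remaining value per remaining share,
\[
 Z_j=\frac{v_i(R_j)}{m_j}\qquad(1\le j\le i).
\]
We first show that \(U_i+b_i\) is always at least about \(Z_i/2\). We then show
that \(Z_i\) is unlikely to fall far below \(Z_1\approx V_i/n\).

\begin{lemma}[Deterministic certificate]\label{lem:certificate}
Every run satisfies \(Z_i\le c\,(U_i+b_i)\), where \(c=2+\frac1{r-1}\).
\end{lemma}

\begin{proof}
The trays of agent \(i\) partition \(R_i\), and we may ignore those of value
zero. Let \(w_T\) be the final value of the marked pile of tray \(T\). Marked
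piles belong to \(A_i\), so \(\sum_Tw_T\le U_i\). Every good of
\(R_i\setminus A_i\) lies in one of the \(m_i-1\) unmarked piles of its tray,
and is of one of three kinds.

\emph{Goods below the top of a pile.}
A pile was lowest when it received its top good, so the rest of it is worth at
most \(w_T\). These goods total at most \((m_i-1)U_i\).

\emph{Top goods in closed trays.}
In a closed tray of scale \(d\), the lowest pile holds \(r\) goods. Hence
\(w_T\ge r^{d+1}\), which exceeds the value of any good in the tray. These goods
also total at most \((m_i-1)U_i\).

\emph{Top goods in open trays.}
Such a good of scale \(d\) lies outside \(A_i\), so \(r^d\le b_i\) and its value
is at most \(\min\{b_i,r^{d+1}\}\). Each scale has at most one open tray. By
\eqref{eq:geom}, these goods total at most \((m_i-1)c\,b_i\).

Altogether, \(v_i(R_i)\le U_i+(m_i-1)(2U_i+c\,b_i)\le m_ic\,(U_i+b_i)\).
\end{proof}

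\begin{lemma}[Exponential-moment bound]\label{lem:moment}
We have \(\E\bigl[e^{-rZ_i/\nu_i}\bigr]\le e^{-(r-2)V_i/(n\nu_i)}\).
\end{lemma}

\begin{proof}
Measure values in units of \(\nu_i\), so that each pile is worth at most \(r\).
Fix \(j<i\), and let \(X=v_i(R_j\setminus R_{j+1})\) be the value kept by \(j\).
Given \(\cF_j\), this is a sum of independent variables \(Y\in[0,r]\), one per
tray, and its mean is \(Z_j\). Since \(m_j=m_{j+1}+1\),
\[
 Z_{j+1}=\frac{m_jZ_j-X}{m_{j+1}}=Z_j-\frac{X-Z_j}{m_{j+1}},
\]
so \((Z_j)\) is a martingale.

Put \(\theta=r/m_{j+1}\). From \(m_j>m_{j+1}\ge k\ge n/r\) we get
\(\theta\le r^2/n\) and \(Z_j\le rV_i/n\). In particular \(\theta Y\le1\), so
\[
 e^{\theta Y}\le1+\theta Y+\theta^2Y^2\le1+(\theta+\theta^2r)Y.
\]
Take expectations, use \(1+x\le e^x\), and multiply over the trays. Since
\(r^6\le n\), this gives
\[
 \E\bigl[e^{r(Z_j-Z_{j+1})}\mid\cF_j\bigr]
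 =\E\bigl[e^{\theta(X-Z_j)}\mid\cF_j\bigr]
 \le e^{\theta^2rZ_j}\le e^{r^6V_i/n^3}\le e^{V_i/n^2}.
\]
There are fewer than \(n\) steps, so \(\E[e^{-rZ_i}]\le e^{-rZ_1+V_i/n}\).
Finally, \(m_1\le n(1+1/r)\) gives \(rZ_1\ge(r-1)V_i/n\).
\end{proof}

\begin{theorem}[High-probability PROP1 guarantee]\label{thm:main}
Let \(n\ge3^6\) and \(r=\lfloor n^{1/6}\rfloor\). On every input and for every
\(\delta\in(0,1)\), the output of \(\RP\) satisfies
\[
 \Prb\left(\rho\ge\frac{r-2}{2r+2+\log(n/\delta)}\right)\ge1-\delta.
\]
In particular, for all sufficiently large \(n\), it satisfies \eqref{eq:cl} on
every input and for every \(\delta\in(0,1)\).
\end{theorem}

\begin{proof}
Lemma~\ref{lem:certificate} gives \(rZ_i\le(2r+2)(U_i+b_i)\). By
Lemma~\ref{lem:moment}, we may therefore apply Lemma~\ref{lem:markov} with
\(\beta=2r+2\) and \(\gamma=r-2\).

For the last claim, take \(n\) so large that \(r\ge12\) and
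\(r-2\ge(\log n)^{3/2}\). Then \(\frac{2r+2}{r-2}\le2.6<q\). As
\(\eta_n\le1\), our factor is at least the one in \eqref{eq:cl}.
\end{proof}

\begin{corollary}[Constant high-probability and expected guarantees]
Fix \(a>0\). On every input, \(\RP\) achieves
\(\rho\ge\frac12-O_a(n^{-1/6}\log n)\) with probability at least \(1-n^{-a}\).
Moreover, \(\E[\rho]\ge\frac12-O(n^{-1/6}\log n)\). The implied constants do not
depend on the input.
\end{corollary}

\begin{proof}
Take \(\delta=n^{-a}\) in Theorem~\ref{thm:main}. For the expectation, take
\(a=1\) and use \(\rho\ge0\).
\end{proof}

\section{The Guarantee for the Original Algorithm}\label{sec:osq}

We now recall \(\OSQ(k)\) from \cite{ChenLong}. Let \(k\ge2\) be any integer,
let \(m_j=n+k-j\), and let \(q=\frac{3+\sqrt5}{2}\). Each good is offered to
agents \(1,2,\ldots,n\) until one keeps it. A good that nobody keeps goes to a
uniformly random agent.

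A good offered to \(j\) \emph{activates} her with probability \(k/m_j\). She
sorts the goods that activate her by the scales \([q^d,q^{d+1})\) of \(v_j\),
with a separate scale for zero. Each scale is cut, in arrival order, into
\emph{groups} of \(k\) goods, of which the last may be incomplete. Each group
has a uniform winning position in \([k]\), and she keeps exactly the goods that
arrive in winning positions. All random choices are independent. A good offered
to \(j\) is thus kept with probability \(1/m_j\), so the marginals are uniform,
just as in Proposition~\ref{prop:marginals}.

\begin{theorem}[PROP1 guarantee for \(\OSQ\)]\label{thm:osq}
Let \(n,k\ge2\), \(s>0\), and \(\eta=\frac{n}{n+k-1}\cdot\frac{1-e^{-s}}{s}\).
On every input and for every \(\delta\in(0,1)\), the output of \(\OSQ(k)\)
satisfies
\[
 \Prb\left(\rho\ge\frac{\eta}{q+\log(n/\delta)/(ks)}\right)\ge1-\delta.
\]
\end{theorem}

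Since \(k_ns_n\ge(\log n)^{3/2}\), the choice \(k=k_n\), \(s=s_n\) gives
Theorem~\ref{thm:cl}.

\begin{proof}
Fix \(i\) with \(V_i>0\), and let \(S\) be her value for the goods that activate
her. Let \(R_j\) be the set of goods offered to \(j\). It is determined by the
random choices of agents \(1,\ldots,j-1\), which generate \(\cF_j\).

\emph{Certificate.}
Each group of agent \(i\) has at most \(k-1\) goods outside \(A_i\). In a
complete group, each of them is worth at most \(q\) times the winner, which is
in \(A_i\). There is at most one incomplete group per scale, and we bound these
groups by \eqref{eq:geom}, noting that \(2+\frac1{q-1}=q\). Hence
\begin{equation}\label{eq:osq-cert}
 S\le U_i+(k-1)qU_i+(k-1)qb_i\le kq\,(U_i+b_i).
\end{equation}

\emph{Moment bound.}
Fix \(j<i\) and numbers \(y_g\ge0\). Given \(\cF_j\) and the activations of
\(j\), her groups \(G\) are fixed and their winning positions are independent.
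The conditional mean of \(\prod_{g\text{ kept by }j}(1+y_g)\) is therefore
\[
 \prod_G\Bigl(1+\sum_{g\in G}\frac{y_g}k\Bigr)
 \le\prod_{g\text{ activates }j}\Bigl(1+\frac{y_g}k\Bigr).
\]
Averaging over the independent activations, we obtain
\begin{equation}\label{eq:kept}
 \E\Bigl[\,\prod_{g\text{ kept by }j}(1+y_g)\Bigm|\cF_j\Bigr]
 \le\prod_{g\in R_j}\Bigl(1+\frac{y_g}{m_j}\Bigr).
\end{equation}
Now put \(x_g=k(1-e^{-sv_i(g)/\nu_i})\) and
\(\Phi_j=\prod_{g\in R_j}(1-x_g/m_j)\), so that
\(\Phi_i=\E[e^{-sS/\nu_i}\mid\cF_i]\). Let \(u_g=1-x_g/m_{j+1}\), which lies in
\((0,1]\) because \(x_g<k\le m_{j+1}\). Then
\(\Phi_{j+1}=\prod_{g\in R_j}u_g\prod_{g\text{ kept by }j}u_g^{-1}\), and
\eqref{eq:kept} with \(y_g=u_g^{-1}-1\) yields
\[
 \E[\Phi_{j+1}\mid\cF_j]
 \le\prod_{g\in R_j}\Bigl(u_g+\frac{1-u_g}{m_j}\Bigr)
 =\prod_{g\in R_j}\Bigl(1-\frac{x_g}{m_j}\Bigr)=\Phi_j.
\]
By concavity, \(x_g\ge k(1-e^{-s})v_i(g)/\nu_i\). Consequently
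\[
 \E[e^{-sS/\nu_i}]=\E[\Phi_i]\le\Phi_1
 \le e^{-\sum_gx_g/m_1}\le e^{-ks\eta V_i/(n\nu_i)}.
\]
In view of \eqref{eq:osq-cert}, Lemma~\ref{lem:markov} applies with
\(\beta=ksq\) and \(\gamma=ks\eta\).
\end{proof}

\section{Conclusion}

Constant high-probability PROP1 follows from greedy dealing and one martingale
estimate. The estimate needs only that each agent keep a bounded number of goods
per independent random choice. This freedom allows wide value scales, which is
why the constant improves to \(1/2\). The remaining factor of two arises because
the open trays of two adjacent scales can each cost an agent about one outside
good. We do not know whether the factor \(1-o(1)\) is attainable.

\paragraph{AI disclosure.}
This paper, including its proofs, was produced by an AI system (Claude,
Anthropic). It has not been independently refereed.

\end{document}
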